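\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\TN}{\mathbb{T}^N}

\begin{document}

\title[A direct proof of the rate for nonlocal HJB equations]{A Direct Proof of the Rate of Convergence in Periodic Homogenization of Nonlocal Hamilton-Jacobi-Bellman Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rodr\'iguez-Paredes and Topp that periodic Hamilton-Jacobi-Bellman equations with a nonlocal diffusion of order $\sigma\in(1,2)$ homogenize at an algebraic rate. The proof is a doubling of variables with a single corrector. It needs no regularity of the effective solution, no representation formula for the effective Hamiltonian and no discount approximation, and it gives an explicit exponent.
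\end{abstract}

\maketitle

\noindent\textbf{AMS classification (2020):} 35B27, 35D40, 35J60, 35R09.

\section{Introduction}

This note concerns the limit as $\epsilon\to0$ of the bounded viscosity solutions of
\begin{equation}\label{eq}
u^\epsilon+H(x,x/\epsilon,Du^\epsilon(x),u^\epsilon)=0\quad\text{in }\RN .
\end{equation}
The Hamiltonian is periodic in its second argument and nonlocal in its last one:
\begin{equation}\label{H}
H(x,y,p,\phi)=\sup_{\theta\in\Theta}\{-L^\theta_y\phi(x)-f^\theta(x,y)\cdot p-l^\theta(x,y)\}.
\end{equation}
Here $y$ ranges over the torus $\TN=\RN/\mathbb{Z}^N$, the control $\theta$ over a compact metric space $\Theta$, and
\[
L^\theta_y\phi(x)=\frac12\int_{\RN}[\phi(x+z)+\phi(x-z)-2\phi(x)]\,K^\theta(y,z)\,dz
\]
is a uniformly elliptic operator of order $\sigma\in(1,2)$ with an even, homogeneous kernel. The limit solves the \emph{effective problem}
\begin{equation}\label{eff}
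u+\bar H(x,Du(x),u)=0\quad\text{in }\RN,
\end{equation}
in which $\bar H(x,p,\phi)$ is the only constant $c$ for which the \emph{cell problem}
\begin{equation}\label{cp}
\sup_{\theta}\{-L^\theta_yw(y)-g^\theta(y)\}=c\quad\text{in }\TN,
\end{equation}
with data
\begin{equation}\label{g}
g^\theta(y)=L^\theta_y\phi(x)+f^\theta(x,y)\cdot p+l^\theta(x,y),
\end{equation}
has a viscosity solution $w$, called a \emph{corrector}.

\medskip

This description of the limit goes back to Lions, Papanicolaou and Varadhan~\cite{LPV} and Evans~\cite{E}. Rates of convergence were found by Capuzzo-Dolcetta and Ishii~\cite{CDI} for first-order equations, by Camilli and Marchi~\cite{CM} for convex second-order equations, and by Caffarelli and Souganidis~\cite{CSo} without convexity. For nonlocal equations, qualitative results include~\cite{A,Sch,BCT,CGT}, and rates for symmetric linear operators are given in~\cite{CCKW}.

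The estimate $\|u^\epsilon-u\|_\infty\le C\epsilon^{\bar\alpha}$ for~\eqref{eq} is the main theorem of Rodr\'iguez-Paredes and Topp~\cite{RT}. Following~\cite{CM}, they use $u$ itself as a test function, so they must first show that $u\in C^{\sigma+\alpha}$. To do so they write $\bar H$ as a Bellman operator, by a minimax argument over measures, and apply in turn H\"older, Lipschitz, $C^{1,\alpha}$ and Evans-Krylov estimates. They then study how the solutions of a discounted cell problem depend on $(x,p,\phi)$. Recently, Ciomaga, Rodr\'iguez-Paredes and Topp~\cite{CRT} have treated equations without drift whose kernels also depend on $x$, a case not considered here. Their proof also goes through $C^{\sigma+\alpha}$ estimates for $u$ and discounted correctors.

\medskip

Our purpose is to show that the theorem of~\cite{RT} needs none of these preparations. We double variables in $u^\epsilon(x)-u(x')$, take the corrector attached to the test function which touches $u$ at the maximum point, and maximize once more with this corrector added. This scheme is borrowed from the first-order argument of~\cite{CDI}. For a second-order equation it breaks down: the corrector moves the maximum point, and the Hessians at the old and the new point cannot be compared. For a nonlocal equation the obstruction disappears if the integral is split at a radius $r$ with $\epsilon\ll r\ll1$. Jumps shorter than $r$ contribute little because $\sigma<2$. Longer jumps involve only values of $u^\epsilon$ and $u$, and to compare those it is enough that the new point is \emph{almost} a maximum point. The splitting is the usual one in comparison proofs for integro-differential equations~\cite{JK,BI}, where $r\to0$. Keeping $r$ equal to a power of $\epsilon$ is close in spirit to the $\delta$-viscosity solutions of~\cite{CSo}.

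The only regularity theorem we quote is the a priori estimate of Serra~\cite{S}. We apply it to the cell problem alone, where it is also used in~\cite{RT}.

\medskip

Section~\ref{sec1} lists the hypotheses and states the theorem. Section~\ref{seccp} contains the standard facts we need about correctors and test functions, with proofs. The rate is proved in Section~\ref{secrate}.

\section{Assumptions and Main result}\label{sec1}

The hypotheses are those of~\cite{RT}. The functions $f$ and $l$ are continuous on $\RN\times\TN\times\Theta$, with values in $\RN$ and $\R$. They are bounded and Lipschitz in $(x,y)$:
\begin{equation}\label{lip}
|f^\theta|,\ |l^\theta|,\ \operatorname{Lip}(f^\theta),\ \operatorname{Lip}(l^\theta)\le\Lambda\quad\text{for all }\theta\in\Theta .
\end{equation}
We write $\kappa\in[0,\Lambda]$ for a Lipschitz constant of $f$ in the variable $x$ alone.

The kernels are even in $z$ and have the form
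\[
K^\theta(y,z)=|z^tA^\theta(y,z/|z|)z|^{-(N+\sigma)/2},
\]
where $A$ is a continuous, uniformly positive definite matrix field on $\TN\times S^{N-1}\times\Theta$, and $A^\theta$ is bounded in $C^\alpha$ uniformly in $\theta$, for some $\alpha>0$. From this form we retain only that $K^\theta(y,\cdot)$ is homogeneous of degree $-N-\sigma$ and that, for some positive constants $\gamma,\Gamma,C_0$,
\begin{equation}\label{K}
\frac{\gamma}{|z|^{N+\sigma}}\le K^\theta(y,z)\le\frac{\Gamma}{|z|^{N+\sigma}},\qquad
|K^\theta(y,z)-K^\theta(y',z)|\le C_0\frac{|y-y'|^\alpha}{|z|^{N+\sigma}} .
\end{equation}
The letter $C$ denotes constants depending only on $N,\sigma,\gamma,\Gamma,\alpha,C_0$ and $\Lambda$.

A bounded upper semicontinuous function $v$ is a viscosity subsolution of~\eqref{eff} if $v(x)+\bar H(x,D\phi(x),\phi)\le0$ whenever $\phi\in C^2_b(\RN)$ and $v-\phi$ has a global maximum at $x$. Supersolutions, solutions, and the same notions for~\eqref{eq} and~\eqref{cp}, are defined accordingly.

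The following is~\cite[Theorem 2.2]{RT}, with an explicit exponent.

\begin{theorem}\label{main}
Under the assumptions above, let $\epsilon\in(0,1)$ and let $u^\epsilon$ and $u$ be bounded viscosity solutions of~\eqref{eq} and~\eqref{eff}. Then
\[
\|u^\epsilon-u\|_{L^\infty(\RN)}\le C\epsilon^{\bar\alpha},\qquad
\bar\alpha=\frac{(\sigma-1)(2-\sigma)}{4(1+\kappa)} .
\]
\end{theorem}

The exponent does not depend on $N$, $\gamma$, $\Gamma$ or $\alpha$. We have not optimized it, and it need not be larger than the non-explicit one produced by the proof in~\cite{RT}. The argument also shows that~\eqref{eff} has exactly one bounded solution; see Remark~\ref{rmk}.

\section{Estimates for the Cell Problem}\label{seccp}

We will use the following a priori estimate, in which the kernels need not be homogeneous.

\begin{theorem}[Serra {\cite[Theorem 1.1]{S}}]\label{serra}
There is $\alpha_0=\alpha_0(N,\sigma,\gamma,\Gamma)>0$ with the following property. Let $0<\alpha<\min\{\alpha_0,2-\sigma\}$, and let $K^\theta$ be measurable kernels, even in $z$, satisfying~\eqref{K}. If $w\in C^{\sigma+\alpha}(B_1)\cap C^\alpha(\RN)$ solves $\sup_\theta\{-L^\theta_yw(y)-g^\theta(y)\}=0$ in $B_1$, then
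\[
\|w\|_{C^{\sigma+\alpha}(B_{1/2})}\le C\Big(\|w\|_{C^\alpha(\RN)}+\sup_\theta\|g^\theta\|_{C^\alpha(B_1)}\Big).
\]
\end{theorem}

Since $\alpha$ may be decreased in~\eqref{K}, we assume from now on that it lies in this range. For a family $g=(g^\theta)$ we put $\|g\|_\alpha=\sup_\theta\|g^\theta\|_{C^\alpha(\TN)}$.

\begin{lemma}\label{cell}
If $\|g\|_\alpha<\infty$, there is a unique constant $c=c(g)$ for which~\eqref{cp} has a viscosity solution. Moreover:
\begin{enumerate}[(a)]
\item for every $\eta>0$ there is $w\in C^\infty(\TN)$ with $\|w\|_{C^1}\le C\|g\|_\alpha$ and
\[
\Big|\sup_\theta\{-L^\theta_yw(y)-g^\theta(y)\}-c(g)\Big|\le\eta\quad\text{for all }y\in\TN;
\]
\item $|c(g)|\le\|g\|_\infty$, and $c(g)\le c(g')+\sup_{y,\theta}(g'-g)$ whenever $\|g'\|_\alpha<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The bound.} Let $w\in C^{\sigma+\alpha}(\TN)$ solve~\eqref{cp} and have mean zero. For $z\in(0,1)^N$ we have $K^\theta\ge\gamma':=\gamma N^{-(N+\sigma)/2}$. Evaluating the equation at a maximum point and at a minimum point of $w$, and keeping only these jumps, we find
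\[
\gamma'\max w-\|g\|_\infty\le c\le\gamma'\min w+\|g\|_\infty .
\]
As $\min w\le0\le\max w$, this gives $|c|\le\|g\|_\infty$ and $\|w\|_\infty\le C\|g\|_\infty$. Now apply Theorem~\ref{serra} around every point, and absorb $\|w\|_{C^\alpha}$ by interpolation, to get
\begin{equation}\label{apriori}
\|w\|_{C^{\sigma+\alpha}(\TN)}\le C\|g\|_\alpha .
\end{equation}
This holds for all even kernels satisfying~\eqref{K}.

\emph{Existence.} This is presupposed in the definition of $\bar H$. We include a proof for completeness, modifying the kernels near the origin as in~\cite{CS,S}. Let $L_0$ be the operator with kernel $K_0=\gamma|z|^{-N-\sigma}$. For $h\in C^\alpha(\TN)$, the linear problem $-L_0w+h=\text{const}$ has a unique solution $w=Sh\in C^{\sigma+\alpha}(\TN)$ of mean zero: use Fourier series for smooth $h$, and then~\eqref{apriori}. Fix $\rho\in(0,1)$, let $J^\theta=(K^\theta-K_0)\mathbf 1_{\{|z|>\rho\}}$, and set
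\[
G(v)(y)=\sup_\theta\Big\{-\int_{\RN}[v(y+z)-v(y)]J^\theta(y,z)\,dz-g^\theta(y)\Big\}.
\]
The map $G$ is bounded on bounded subsets of $C^\alpha(\TN)$ and continuous for the uniform norm. Hence $T=S\circ G$ is a compact continuous map of $C^\alpha(\TN)$ into itself. If $w=tTw$ with $t\in[0,1]$, then $w$ solves~\eqref{cp} with kernels $K_0+tJ^\theta$ and data $tg$. These kernels satisfy~\eqref{K}, so $w$ obeys~\eqref{apriori}. By Schaefer's theorem~\cite[Theorem 11.3]{GT}, such a uniform bound implies that $T$ has a fixed point $w_\rho$.

By~\eqref{apriori}, replacing $K_0+J^\theta$ by $K^\theta$ changes the equation for $w_\rho$ by at most $C\rho^\alpha\|g\|_\alpha$. Along a sequence $\rho\to0$ the constants converge to some $c$, and $w_\rho$ converges in $C^{\sigma+\alpha/2}$. Since $|L^\theta_yv|\le C\|v\|_{C^{\sigma+\alpha/2}}$, the limit is a classical solution of~\eqref{cp} satisfying~\eqref{apriori}. Its mollifications converge to it in $C^{\sigma+\alpha/2}$, which gives~(a) with this constant $c$.

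\emph{Uniqueness and monotonicity.} Let $v$ be a viscosity solution with data $g'$ and constant $c'$, and let $w$ be as in~(a). Testing at a maximum point and at a minimum point of $v-w$, and letting $\eta\to0$, we obtain
\[
c-\sup(g'-g)\le c'\le c+\sup(g-g').
\]
This proves uniqueness (take $g'=g$) and completes~(b).
\end{proof}

Call $\phi$ a \emph{test function at} $x$ if it is Borel measurable, is $C^2$ near $x$, and is bounded in absolute value by a multiple of $1+|\cdot|$. Since $1<\sigma<2$, the data~\eqref{g} are then well defined and $\|g\|_\alpha<\infty$. So $\bar H(x,p,\phi)=c(g)$ makes sense. As usual (compare~\cite{BI}), this larger class leads to the same notion of solution.

\begin{lemma}\label{test}
Sub- and supersolutions of~\eqref{eq} and~\eqref{eff} satisfy the viscosity inequalities for all test functions in this sense.
\end{lemma}

\begin{proof}
Let $v$ be a subsolution, and let $\phi\ge v$ with equality at $x$. Take uniformly bounded functions $v_n\ge v$ in $C^2_b(\RN)$ converging pointwise to $v$. Take also a smooth cutoff $0\le\zeta\le1$, equal to $1$ near $x$ and supported in a ball where $\phi$ is $C^2$. Then $\phi_n=\zeta\phi+(1-\zeta)v_n\in C^2_b(\RN)$ touches $v$ from above at $x$, and $\phi_n-\phi\le(1-\zeta)(v_n-v)$. By dominated convergence, $L^\theta_y\phi_n(x)\le L^\theta_y\phi(x)+o(1)$ uniformly in $y$ and $\theta$. The inequality for $\phi_n$ therefore passes to $\phi$, by~\eqref{H} or by Lemma~\ref{cell}(b). Supersolutions are treated symmetrically.
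\end{proof}

In particular we may test with $\pm\eta\langle x\rangle$, where $\langle x\rangle=(1+|x|^2)^{1/2}$ has gradient and Hessian bounded by $1$. Using $|c(g)|\le\|g\|_\infty$ and letting $\eta\to0$, we see that bounded solutions of~\eqref{eq} and~\eqref{eff} satisfy
\begin{equation}\label{bound}
|u^\epsilon|\le\Lambda,\qquad|u|\le\Lambda .
\end{equation}

\section{Rate of convergence: Proof of Theorem~\ref{main}}\label{secrate}

\begin{proof}
Set
\[
r=\epsilon^{(\sigma-1)/2},\qquad\delta=r^{(2-\sigma)/2},\qquad\beta=\frac1{1+\kappa},
\]
so that $\epsilon^{\bar\alpha}=\delta^\beta$. Since $\epsilon\le r^2\le r^\sigma$, we have
\begin{equation}\label{scales}
r\le r^{2-\sigma}=\delta^2\le\delta^\beta,\qquad
\epsilon^{\sigma-1}r^{-\sigma}=\delta^2,\qquad
\epsilon^\sigma r^{-\sigma}\le r^2 .
\end{equation}
We penalize with $\psi(\xi)=2\Lambda\beta^{-1}(\delta^2+|\xi|^2)^{\beta/2}$, which satisfies
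\[
|D\psi|\le2\Lambda\delta^{\beta-1},\qquad|D^2\psi|\le2\Lambda\delta^{\beta-2}.
\]
The exponent $\beta$ is chosen as in the classical H\"older estimate for discounted control problems~\cite[Chapter III]{BCD}. Both $|\xi||D\psi(\xi)|$ and $\Lambda\min\{2,|\xi|\}$ are at most $\beta\psi(\xi)$, and $(\kappa+1)\beta=1$. Hence~\eqref{lip} gives
\begin{equation}\label{absorb}
|f^\theta(x,y)-f^\theta(x',y)|\,|D\psi(x-x')|+|l^\theta(x,y)-l^\theta(x',y)|\le\psi(x-x').
\end{equation}
Note also that if $|D^2\phi|\le C\delta^{\beta-2}$ in $B_r(x)$, then
\begin{equation}\label{short}
\int_{|z|<r}\frac{|\phi(x+z)+\phi(x-z)-2\phi(x)|}{|z|^{N+\sigma}}\,dz\le C\delta^{\beta-2}r^{2-\sigma}=C\delta^\beta .
\end{equation}

\medskip
\noindent\emph{Step 1: testing $u$.} Fix $x_0\in\RN$. The function
\[
\Phi(x,x')=u^\epsilon(x)-u(x')-\psi(x-x')-r\langle x-x_0\rangle
\]
tends to $-\infty$ at infinity, so it has a global maximum point $(a,b)$. Let
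\[
\phi(x')=\begin{cases}u(b)+\psi(a-b)-\psi(a-x')&\text{if }|x'-b|<r,\\ u(x')&\text{otherwise.}\end{cases}
\]
This function touches $u$ from below at $b$, with gradient $p=D\psi(a-b)$. By Lemma~\ref{test},
\[
u(b)+c(g)\ge0,\qquad\text{where}\quad g^\theta(y)=L^\theta_y\phi(b)+f^\theta(b,y)\cdot p+l^\theta(b,y).
\]
We estimate $g$ by~\eqref{lip} and~\eqref{K}, using~\eqref{short} for $|z|<r$ and~\eqref{bound} for $|z|\ge r$:
\[
\|g\|_\alpha\le C(\delta^\beta+r^{-\sigma}+\delta^{\beta-1}+1)\le Cr^{-\sigma}.
\]
Lemma~\ref{cell}(a) with $\eta=r$ now provides $w\in C^\infty(\TN)$ such that $\|w\|_{C^1}\le Cr^{-\sigma}$ and
\begin{equation}\label{super}
u(b)+\sup_\theta\{-L^\theta_yw(y)-g^\theta(y)\}\ge-r\quad\text{for all }y\in\TN .
\end{equation}
By~\eqref{scales}, the function $W(x)=\epsilon^\sigma w(x/\epsilon)$ satisfies
\begin{equation}\label{W}
|W|\le Cr^2,\qquad|DW|\le C\delta^2 .
\end{equation}

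\medskip
\noindent\emph{Step 2: testing $u^\epsilon$.} Keeping $b$ fixed, let $\tilde a$ be a global maximum point of
\[
x\mapsto\Phi(x,b)-W(x)-|x-a|^2 .
\]
Comparing the values at $\tilde a$ and $a$ gives $[\Phi(a,b)-\Phi(\tilde a,b)]+|\tilde a-a|^2\le2\|W\|_\infty$. Both terms on the left are nonnegative, so
\begin{equation}\label{almost}
\max\Phi\le\Phi(\tilde a,b)+Cr^2,\qquad|\tilde a-a|\le Cr .
\end{equation}
Define
\[
\tilde\phi(x)=\begin{cases}m+\psi(x-b)+r\langle x-x_0\rangle+|x-a|^2&\text{if }|x-\tilde a|<r,\\ u^\epsilon(x)-W(x)&\text{otherwise,}\end{cases}
\]
where the constant $m$ is such that $\tilde\phi(\tilde a)=u^\epsilon(\tilde a)-W(\tilde a)$. Then $\tilde\phi+W$ touches $u^\epsilon$ from above at $\tilde a$. Put $y=\tilde a/\epsilon$ and $q=D\tilde\phi(\tilde a)+DW(\tilde a)$. The homogeneity of the kernels gives $L^\theta_yW(\tilde a)=L^\theta_yw(y)$. So, by Lemma~\ref{test},
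\begin{equation}\label{sub}
u^\epsilon(\tilde a)+\sup_\theta\{-L^\theta_yw(y)-L^\theta_y\tilde\phi(\tilde a)-f^\theta(\tilde a,y)\cdot q-l^\theta(\tilde a,y)\}\le0 .
\end{equation}

\medskip
\noindent\emph{Step 3: comparing the two inequalities.} By~\eqref{almost}, $\Phi(\tilde a+z,b+z)\le\Phi(\tilde a,b)+Cr^2$ for every $z$. The terms in $\psi$ cancel, and we are left with
\[
u^\epsilon(\tilde a+z)-u^\epsilon(\tilde a)\le u(b+z)-u(b)+r|z|+Cr^2 .
\]
Together with~\eqref{W}, this yields
\[
\tilde\phi(\tilde a+z)-\tilde\phi(\tilde a)\le\phi(b+z)-\phi(b)+Cr|z|\quad\text{for }|z|\ge r .
\]
Since $\sigma>1$, the integral of $r|z|K^\theta(y,z)$ over $|z|\ge r$ is at most $Cr^{2-\sigma}\le C\delta^\beta$. For $|z|<r$ we apply~\eqref{short} to both $\tilde\phi$ and $\phi$. Thus, for every $\theta$,
\begin{equation}\label{nonloc}
L^\theta_y\tilde\phi(\tilde a)\le L^\theta_y\phi(b)+C\delta^\beta .
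\end{equation}

Next let $\tilde p=D\psi(\tilde a-b)$. By~\eqref{scales}, \eqref{W} and~\eqref{almost},
\[
|q-\tilde p|\le C(r+\delta^2)\le C\delta^\beta,\qquad|\tilde p-p|\le C\delta^{\beta-2}r\le C\delta^\beta .
\]
As $f$ is bounded, \eqref{absorb} at $(\tilde a,b)$ gives
\begin{equation}\label{loc}
f^\theta(\tilde a,y)\cdot q+l^\theta(\tilde a,y)\le f^\theta(b,y)\cdot p+l^\theta(b,y)+\psi(\tilde a-b)+C\delta^\beta .
\end{equation}

Inserting~\eqref{nonloc} and~\eqref{loc} in~\eqref{sub}, we get
\[
u^\epsilon(\tilde a)+\sup_\theta\{-L^\theta_yw(y)-g^\theta(y)\}\le\psi(\tilde a-b)+C\delta^\beta .
\]
Subtracting~\eqref{super} gives $\Phi(\tilde a,b)\le u^\epsilon(\tilde a)-u(b)-\psi(\tilde a-b)\le C\delta^\beta$. By~\eqref{almost}, $\max\Phi\le C\delta^\beta$, and therefore
\[
u^\epsilon(x_0)-u(x_0)=\Phi(x_0,x_0)+\psi(0)+r\le C\delta^\beta=C\epsilon^{\bar\alpha}.
\]

For the opposite inequality, note that $-u^\epsilon$ and $-u$ solve the same problems with $\inf$ in place of $\sup$ and $-l$ in place of $l$. Lemma~\ref{cell}(a) holds for the cell problem with $\inf$, with constant $-c(-g)$: apply it to $-g$ and change the sign of $w$. Apart from the lemmas, Steps 1--3 used only that $\sup_\theta$ preserves order and commutes with adding constants, and the same is true of $\inf_\theta$. Hence $u(x_0)-u^\epsilon(x_0)\le C\epsilon^{\bar\alpha}$ as well.
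\end{proof}

\begin{remark}\label{rmk}
Given the solutions $u^\epsilon$, neither existence nor uniqueness for~\eqref{eff} has to be known beforehand. Uniqueness is immediate from Theorem~\ref{main}. For existence, let $u^*$ and $u_*$ be the upper and lower half-relaxed limits of $u^\epsilon$, which are bounded by $\Lambda$. Evans' argument~\cite{E} shows that $u^*$ is a subsolution of~\eqref{eff}. Indeed, let $u^*-\phi$ have a global maximum at $x$, with $\phi\in C^2_b(\RN)$, and take $w$ from Lemma~\ref{cell}(a) for the data~\eqref{g} with $p=D\phi(x)$. Along a sequence $\epsilon\to0$, the function
\[
u^\epsilon-\phi-\eta\langle\cdot-x\rangle-\epsilon^\sigma w(\cdot/\epsilon)
\]
has global maximum points $x_\epsilon\to x$ with $u^\epsilon(x_\epsilon)\to u^*(x)$. Testing~\eqref{eq} there gives $u^*(x)+\bar H(x,D\phi(x),\phi)\le C\eta$, and $\eta$ is arbitrary. Likewise $u_*$ is a supersolution.

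Steps 1--3 used only that $u$ is a lower semicontinuous supersolution with $|u|\le\Lambda$. Hence $u^*-C\epsilon^{\bar\alpha}\le u^\epsilon\le u_*+C\epsilon^{\bar\alpha}$ for all $\epsilon$, and $u^*=u_*$ is a solution of~\eqref{eff}.
\end{remark}

\end{document}
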